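\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\cal G}}
\def\A{{\cal A}}
\def\D{{\cal D}}
\def\cC{{\cal C}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\sZ{{\mathsf Z}}
\def\gl{{\mathfrak{gl}}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{The quantization of the symplectic groupoid of the orbits of hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize the symplectic groupoid of a unitary orbit of hermitian matrices, with its Semenov-Tian-Shansky Poisson structure, in the Gelfand-Tsetlin polarization. For every size and signature, the Bohr-Sommerfeld leaves reproduce the von Neumann algebra of the quantum orbit and its modular operator. We show that they also reproduce its $C^*$-algebra if and only if the signature is semidefinite or lorentzian. This covers all Podle\'s spheres and proves the conjecture of Bonechi, Ciccoli, Qiu and Tarlini on the non standard quantum projective spaces.
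\end{abstract}

\section{Introduction}

Geometric quantization of a symplectic groupoid is expected to produce an algebra. When a real polarization is compatible with the groupoid product \cite{Ha}, its Bohr-Sommerfeld leaves can be multiplied, and their convolution $C^*$-algebra is a candidate quantization of the Poisson manifold of units. Poisson homogeneous spaces of compact groups are a good test of this proposal, because quantum groups supply the answer independently. Bonechi, Ciccoli, Staffolani and Tarlini \cite{BCST} carried out the test for the standard Podle\'s sphere. They recovered its $C^*$-algebra from a singular real polarization, and its von Neumann algebra from a left Hilbert algebra.

In \cite{BCQT} the Bohr-Sommerfeld groupoid was computed for the covariant Poisson structures $\pi_t$ on $\C P^{N-1}$. For the standard structure $t=0$ it is Sheu's groupoid. For $0<t<1$ it was conjectured to describe the non standard quantum projective space of \cite{DN}, which Sheu \cite{Sh} had only embedded in a groupoid algebra. Ciccoli and Sheu \cite{CS} returned to this question and treated the projective line. The hamiltonians of \cite{BCQT} are Gelfand-Tsetlin variables. The extension to Grassmannians was begun in \cite{BQT,Bo}, where the singular leaves were left open. Other groupoid models, such as those of \cite{SY} for crystal limits, concern standard structures and come from representation theory.

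We study the whole family to which these examples belong: the orbits $M_\lambda$ of $N\times N$ hermitian matrices with spectrum $\lambda$. Every flag manifold of $U(N)$ occurs. The standard sphere is $\lambda=(1,0)$, and the non standard projective spaces are $\lambda=(t,\ldots,t,t-1)$. For every prequantizable orbit we recover the von Neumann algebra of the quantum orbit, with an exact formula for its Haar state (Theorem \ref{thm_hilbert}). Our main result, Theorem \ref{thm_main}, gives the precise range of validity of the theorem of \cite{BCST}. If $\lambda$ is semidefinite or lorentzian, the $C^*$-algebra of the quantum orbit is the convolution algebra of the Bohr-Sommerfeld groupoid. In every other signature, no Hausdorff \'etale groupoid over the Bohr-Sommerfeld fibres can play this role, even with a twist. The conjecture of \cite{BCQT} follows (Corollary \ref{cor_proj}).

Several ingredients are known. The logarithmic action variables are due to Flaschka and Ratiu \cite{FR} in the definite case. We use the quantum orbits of De Commer and Moore \cite{DCM}, and our representation is a sum of their big cell representations, for which they use Gelfand-Tsetlin bases in the invertible case. Related von Neumann algebras were studied in \cite{DC}, and the quantum Gelfand-Tsetlin subalgebra in \cite{GuS}. For invertible $\lambda$, our lattice of patterns and its measure are those of the extended Gelfand-Tsetlin graph of Gorin and Olshanski \cite{GO}.

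Section 2 fixes notation and Section 3 recalls the quantum orbits. In Section 4 we integrate the Poisson structure. In Section 5 we construct the polarization and find its Bohr-Sommerfeld leaves. Section 6 deals with the left Hilbert algebra and Section 7 with the $C^*$-algebra.

\section{Notations and conventions}

\subsection{Orbits and patterns}

Fix $\hbar>0$, $q=e^{-\hbar/2}$ and real numbers $\lambda_1\geq\ldots\geq\lambda_N$. Let $N_+,N_-,N_0$ count the positive, negative and zero ones, and put $s=N_++N_-$. We call $\lambda$ {\it semidefinite} if $N_+N_-=0$, {\it lorentzian} if $N_0=0$ and $\min(N_+,N_-)=1$, and {\it tame} in either case. Since $\lambda$ and $-\lambda$ are treated symmetrically, in these two cases we assume $N_-=0$ and $N_-=1$ respectively.

Let $M=M_\lambda$ be the manifold of hermitian matrices with spectrum $\lambda$, and let $Z_k$ be the upper left $k\times k$ corner of a matrix $Z$. The set $\cP$ of positions $(k,i)$, $1\leq i\leq k\leq N$, is partially ordered by
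$$(k+1,i)\succ(k,i)\succ(k+1,i+1)\,.$$
A {\it pattern} is an array $x\in\R^{\cP}$ whose $N$-th row is $\lambda$ and such that $x_\alpha\geq x_\beta$ for $\alpha\succ\beta$. The decreasing eigenvalues of the corners define a map $Z\mapsto x(Z)$ from $M$ onto the polytope $\Delta$ of patterns. We have $\lambda_i\geq x_{k,i}\geq\lambda_{N-k+i}$, and we call $(k,i)$ {\it frozen} if the two bounds agree.

Let $O(x)$ be the set of positions where $x$ vanishes, and let $\Delta^\circ$ consist of the patterns whose zeros are all frozen. In such a pattern row $k$ has $\max(0,k-s)$ zeros. The preimage of $\Delta^\circ$ is the dense open set
$$M^\circ=\{Z\in M:\det Z_k\neq0\ \hbox{ for }k\leq s\}\,.$$

We call $\lambda$ {\it integral} if the ratio of any two nonzero eigenvalues of the same sign lies in $q^{2\Z}$. In this case let $X$ be the set of patterns whose positive entries lie in $\lambda_1q^{2\Z}$ and whose negative entries lie in $\lambda_Nq^{2\Z}$. It is compact and totally disconnected. The patterns of $X$ near $x$ agree with $x$ outside $O(x)$ and are small on $O(x)$. The set $X^\circ=X\cap\Delta^\circ$ consists of isolated points, and it is dense: one can replace the non frozen zeros of $x$ by two small lattice values, with the signs of a fixed pattern in $\Delta^\circ$.

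We also label $x\in X$ by the array $\mu$ defined by
\begin{equation}\label{mu}
\mu_{k,i}=q^{2(i-1)}x_{k,i}\ \ (x_{k,i}\geq0)\,,\qquad \mu_{k,i}=q^{2(k-i)}x_{k,i}\ \ (x_{k,i}\leq0)\,.
\end{equation}
In these variables the interlacing conditions read
\begin{equation}\label{interlace}
\mu_{k+1,i}\geq\mu_{k,i}\geq\mu_{k+1,i+1}\,,
\end{equation}
with the first inequality strict when $\mu_{k,i}<0$ and the second strict when $\mu_{k,i}>0$.

\subsection{Groupoids and polarizations}

We follow the scheme of \cite{BCST,BCQT}. The source and target of a symplectic groupoid $(\G,\Omega)$ are denoted by $l$ and $r$; they are Poisson and anti-Poisson respectively. A real multiplicative polarization, possibly singular, is given by a continuous groupoid morphism $F:\G\to\cL$ whose contour levels, the {\it leaves}, are connected, isotropic and generically lagrangian. A leaf is {\it Bohr-Sommerfeld} if the prequantum connection, of curvature $-i\Omega/\hbar$, has trivial holonomy on it. The set of these leaves carries the topology induced by $\cL$. For convolution algebras we refer to \cite{Re}.

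\section{The quantum orbits}\label{sec_quantum}

The reflection equation algebra $\A_N$ is the unital $*$-algebra generated by the entries of a matrix $\sZ=\sZ^*$ subject to
\begin{equation}\label{RE}
\begin{gathered}
\hat R\,(1\otimes\sZ)\,\hat R\,(1\otimes\sZ)=(1\otimes\sZ)\,\hat R\,(1\otimes\sZ)\,\hat R\,,\\
\hat R=\sum_{i,j}q^{-\delta_{ij}}e_{ji}\otimes e_{ij}+(q^{-1}-q)\sum_{i<j}e_{jj}\otimes e_{ii}\,.
\end{gathered}
\end{equation}
The quantum group $U_q(N)$, with fundamental matrix $U$, acts by $\sZ\mapsto U^*\sZ U$. We use the following standard facts; see \cite{DCM,JW} and, for Gelfand-Tsetlin bases, \cite{KS}.

\begin{itemize}
\item[$a$)] The corner $\sZ_k$ generates $\A_k$. The centre of $\A_k$ is its algebra of $U_q(k)$-invariants. It is generated by the coefficients of a monic polynomial $\chi_k(z)$ of degree $k$, and $\chi_k(\sZ_k)=0$.

\item[$b$)] $\A_N$ embeds in $U_q(\gl_N)$ by $\sZ=T^*T$, where $T$ is the upper triangular $L$-operator. Here $T_{kk}=K_k^{-1}$, and $f_k=T_{kk}^{-1}T_{k,k+1}$ is a positive multiple of $F_kK_kK_{k+1}^{-1}$. The infinitesimal action of the corresponding Borel subalgebra on $\A_N$ is the right adjoint action. In particular
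\begin{equation}\label{adjoint}
A\triangleleft f_k=Af_k-f_k\,\theta_k(A)\,,\qquad \theta_k(A)=K_k^{-1}K_{k+1}\,A\,K_{k+1}^{-1}K_k\,.
\end{equation}

\item[$c$)] The irreducible finite dimensional modules with integral weights separate the points of $U_q(\gl_N)$, and correspond to the $\lambda$ with entries in $q^{2\Z}$. Each has an orthonormal basis $|\mu\rangle$, $\mu\in X$, on which $\chi_k(z)=\prod_i(z-\mu_{k,i})$. The generators $F_k$ and $E_k$ multiply one entry of row $k$ by $q^2$ and $q^{-2}$ respectively. Their matrix elements are positive whenever both patterns exist, and involve no row beyond $k+1$.

\item[$d$)] Let $H_\nu$ be the $U_q(\gl_k)$-module with top row $\nu$, in the variables (\ref{mu}). Then $\C^k\otimes H_\nu$ is the sum of the $H_{\nu'}$, where $\nu'$ has distinct entries and is obtained from $\nu$ by dividing one entry $\nu_i$ by $q^2$. The matrix $\sZ_k$ is the square of the braiding, and acts on this summand as $\nu_i$.
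\end{itemize}

\begin{defn}
For integral $\lambda$, the quantum orbit $C(M_q)$ is the enveloping $C^*$-algebra of the quotient of $\A_N$ by $\chi_N(z)=\prod_i(z-\mu_{N,i})$. Its Gelfand-Tsetlin subalgebra $\D$ is the $C^*$-subalgebra generated by the coefficients of $\chi_1,\ldots,\chi_N$.
\end{defn}

By \cite{DCM}, these are exactly the central characters that occur in bounded $*$-representations of $\A_N$. By $a$) the action of $U_q(N)$ on $C(M_q)$ is ergodic, so there is a unique invariant state $\phi$, the {\it Haar state}. It is faithful, because $U_q(N)$ has a bounded counit and a faithful Haar state. Its GNS space and von Neumann algebra are denoted by $L^2(M_q)$ and $L^\infty(M_q)$.

\section{The symplectic groupoid of $(M,\pi)$}\label{sec_groupoid}

Let $B$ be the group of lower triangular matrices with positive diagonal, and write $Y=Y_{\mathfrak u}+Y_{\mathfrak b}$ according to $\gl_N={\mathfrak u}(N)\oplus{\rm Lie}\,B$. Covectors on $M$ are represented by hermitian matrices $\xi$ through the trace. The semiclassical limit of (\ref{RE}) is the Semenov-Tian-Shansky structure \cite{STS}, which makes $M$ a Poisson homogeneous space of $U(N)$:
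\begin{equation}\label{poisson}
\pi^\sharp_Z(\xi)=[(iZ\xi)_{\mathfrak u},Z]=-(iZ\xi)_{\mathfrak b}\,Z-Z\,(iZ\xi)_{\mathfrak b}^*\,.
\end{equation}
Let $P$ be the orthogonal projection on an eigenvector of $Z_k$ with eigenvalue $x_\alpha$. Then $iZP-ix_\alpha P$ is strictly lower triangular, so
\begin{equation}\label{thimm}
\pi^\sharp_Z(P)=x_\alpha\,[iP,Z]\,.
\end{equation}
Hence, where $x_\alpha$ is simple and nonzero, $\log|x_\alpha|$ generates the circle action $Z\mapsto e^{itP}Ze^{-itP}$. Summing over row $k$, we see that $\log|\det Z_k|$ generates the conjugation by $u_k(t)={\rm diag}(e^{it}1_k,1_{N-k})$.

By Gaussian elimination, $Z=gEg^*$ with $g\in B$, where each row of $E$ has at most one nonzero entry, of modulus one. We need two cases.

\begin{itemize}
\item[(A)] {\it $Z\in M^\circ$, or $\lambda$ is semidefinite.} Then $E$ is diagonal and is determined by the signs $+,0,-$ of the entries of $x(Z)$.

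\item[(B)] {\it $\lambda$ is lorentzian and $Z\notin M^\circ$.} Then $E$ is the identity, except for one antidiagonal $2\times2$ block in coordinates $a<b$. We have $O(x)=\{(k,k):a\leq k<b\}$, and the singular corners have a common null vector $w\in\C^a$. The argument of $(Zw)_b/w_a$ is $B$-invariant; we call it the {\it phase} of $Z$. The signs and the phase determine $E$. Conjugation by $u_{b-1}(t)$ changes the phase with degree $\pm1$.
\end{itemize}

Let $\G$ be the set of $(Z,g)\in M\times B$ such that $gZg^*\in M$ and $g$ induces an isometry $\C^N/{\rm Im}\,Z\to\C^N/{\rm Im}\,gZg^*$. It is a closed subgroupoid of the action groupoid of $B$, with $l(Z,g)=Z$ and $r(Z,g)=gZg^*$. For the integration of general Poisson homogeneous spaces see \cite{BIL}; here we can argue directly.

\begin{prop}\label{prop_groupoid}
$\G$ is the source simply connected symplectic groupoid of $(M,\pi)$. The symplectic leaves are classified by the signs of $x(Z)$ in case {\rm(A)}, and by the signs and the phase in case {\rm(B)}. Over $M^\circ$, the groupoid $\G$ is the union of the pair groupoids of the open leaves. It is prequantizable if and only if $\lambda$ is integral.
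\end{prop}

{\it Proof}. Let $S_Z$ be the group of $h\in GL(N,\C)$ that satisfy $hZh^*=Z$ and induce an isometry of $\C^N/{\rm Im}\,Z$. It is isomorphic to
$$(U(N_+,N_-)\times U(N_0))\ltimes{\rm Hom}(\C^{N_0},\C^s)\,.$$
By a dimension count, its Lie algebra is spanned by the $iZ\xi$ and the Lie algebra of $U_Z=S_Z\cap U(N)$. Under $B\simeq U(N)\backslash GL(N,\C)$ we have $l^{-1}(Z)=U_Z\backslash S_Z$. Thus $\G$ is a homogeneous bundle over $M$. Its fibre is homotopy equivalent to a product of two flag manifolds, so it is connected and simply connected.

The map $\xi\mapsto-(iZ\xi)_{\mathfrak b}$ has kernel $\{\xi:[Z,\xi]=0\}$, the conormal space of $M$. It therefore identifies $T^*M$ with the Lie algebroid of $\G$ as a vector bundle, and by (\ref{poisson}) it intertwines the anchors. For $Z\in M^\circ$, an element of $B$ fixing $E$ has the form ${\rm diag}(1_s,g')$. An isometry with positive eigenvalues is the identity, so the isotropy of $\G$ at $Z$ is trivial. The anchors are then injective on a dense set, and our identification preserves the brackets. This proves the first and third statements.

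When $E$ is diagonal, its stabilizer in $B$ acts transitively on the inner products of $\C^N/{\rm Im}\,E$. So in cases (A) and (B) the $\G$-orbits are the intersections of $M$ with the $B$-orbits, which gives the second statement.

Finally, $\G$ is simply connected, and $H_2(\G)$ is generated by the homology of the lagrangian section of units and of one source fibre. We identify the latter with the open leaf through ${\rm diag}(\hbox{positive},\hbox{negative},0)$. The block diagonal matrices in this leaf are the image of the maximal compact subgroup of $S_Z$, so they carry its homology. Their $H_2$ is generated by the $U(2)$-orbits that exchange two consecutive distinct eigenvalues $\lambda_i,\lambda_{i+1}$ of the same sign. Such a sphere is rotated once by a hamiltonian $\log|\det Z_k|$, so its area is $2\pi|\log(\lambda_i/\lambda_{i+1})|$. These areas lie in $2\pi\hbar\Z$ exactly when $\lambda$ is integral. $\square$

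\section{Geometric quantization of $\G$}

\subsection{A real polarization}

Let $\Delta'=\Delta$ if $\lambda$ is tame and $\Delta'=\Delta^\circ$ otherwise, and let $\G'$ be the part of $\G$ over $\Delta'$. The space of leaves will be
$$\cL=\{(x,c)\in\Delta'\times\R^{\cP}:\ e^{-c}x\in\Delta',\ c=0\hbox{ on row }N,\ c\hbox{ constant on }O(x)\}\,,$$
where $e^{-c}x$ is computed entrywise. Its product is $(x,c)(e^{-c}x,c')=(x,c+c')$. For $\gamma\in\G$ over $M^\circ$ we define
$$F(\gamma)=(x(l(\gamma)),c(\gamma))\,,\qquad c_\alpha(\gamma)=\log\frac{x_\alpha(l(\gamma))}{x_\alpha(r(\gamma))}\,,$$
with $c_\alpha=0$ at the frozen zeros.

For $k\leq s$, the sum $c_k=\sum_ic_{k,i}=-2\log\det g_k$ extends smoothly to $\G$. Its hamiltonian flow is the conjugation of $Z$ and $g$ by $u_k(t)$, since this holds on the dense part over $M^\circ$.

\begin{lemma}\label{lem_F}
$F$ extends to a continuous surjective groupoid morphism $\G'\to\cL$.
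\end{lemma}

{\it Proof}. The signs of $x$ are constant on $\G$-orbits, so $c_\alpha$ is continuous wherever $x_\alpha\neq0$.

Let $\lambda$ be semidefinite. Arrows near a given one are represented by uniformly bounded cotangent paths $\dot Z=\pi^\sharp(\xi)$. Along such a path $x_\alpha$ is Lipschitz, and almost everywhere $\dot x_\alpha=\Tr(P\dot Z)$ for some $P$ as in (\ref{thimm}). Since $\|ZP\|^2\leq\lambda_1x_\alpha$, skew symmetry of $\pi$ and (\ref{thimm}) give $|\dot x_\alpha|\leq{\rm const}\cdot x_\alpha^{3/2}$. Hence $c_\alpha=O(x_\alpha^{1/2})$ locally uniformly, and $c_\alpha$ extends continuously by zero.

Let $\lambda$ be lorentzian. Only the entries $(k,k)$ can vanish, and the formula $c_{k,k}=c_k-\sum_{i<k}c_{k,i}$ extends $c_{k,k}$ continuously. In case (B), for $a\leq k<b$, the adjugate of $Z_k$ is $ww^*/|w|^2$ times the product of the nonzero eigenvalues. Taking the trace of the adjugate of $g_kZ_kg_k^*$ gives
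$$c_{k,k}=\log\big(|(g^*)^{-1}w|^2/|w|^2\big)\,,$$
which does not depend on $k$.

Thus $F$ takes values in $\cL$, and it is a morphism by density. Two patterns with the same signs are joined by an arrow, by Proposition \ref{prop_groupoid}; in case (B) we first rotate the phase. In case (B) the isotropy group of $E$ contains the diagonal matrices with entries $t$ and $1/t$ at $a$ and $b$, so $c_{b-1}$ can be given any value. Hence $F$ is onto. $\square$

\medskip
Let $\Phi_x\subset M$ be the fibre over a pattern $x$. We recall its structure \cite{GS,BMZ}. Given $Z_k$, the next row of $x$ fixes $Z_{k+1,k+1}$ and the norms of the components of the new column in the eigenspaces of $Z_k$, and nothing else. So $\Phi_x$ is an iterated bundle of products of spheres, each sphere being an orbit of the unitary group of an eigenspace.

The component in $\ker Z_k$ vanishes unless the rank jumps by two. In cases (A) and (B) this happens only in case (B), for $k=b-1$, where the kernel is a line. Therefore:

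\begin{itemize}
\item[$i$)] $T_Z\Phi_x$ is spanned by the vectors (\ref{thimm}) and, in case (B), by the generator $\chi$ of the action of $u_{b-1}(t)$;
\item[$ii$)] $H_1(\Phi_x)$ is generated by the circles of the simple nonzero entries and, in case (B), by the orbit of $u_{b-1}(t)$.
\end{itemize}

Over the relative interior of $\Delta$, the non frozen entries are simple and the fibres are tori of dimension $\frac12\dim M$. We call these points of $M$ regular; they are dense.

\begin{prop}\label{prop_pol}
The contour levels of $F$ are connected isotropic submanifolds of $\G'$. Over the regular points of $M^\circ$ they are lagrangian tori.
\end{prop}

{\it Proof}. Let $\Lambda=F^{-1}(x,c)$ and $y=e^{-c}x$. In case (A), $\Lambda$ is a bundle over $\Phi_x\times\Phi_y$ whose fibre is an isotropy group. In case (B), the action of $u_{b-1}(t)$ splits off a circle from $\Phi_x$, $\Phi_y$ and $\Lambda$. What remains of $\Lambda$ is a bundle over the product of the parts of $\Phi_x$ and $\Phi_y$ with a fixed phase, and its fibre is the kernel of $c_{b-1}$ in an isotropy group. In both cases the fibre is the intersection of $B$ with a real algebraic group. It is thus stable under $g\mapsto g^t$, hence contractible, and $\Lambda$ is a connected submanifold.

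For a covector $\xi$, let $\xi^l$ and $\xi^r$ be the vectors $\Omega$-dual to $l^*\xi$ and $r^*\xi$. The $\xi^l$ span $\ker dr$, and $dl(\xi^l)=\pm\pi^\sharp\xi$; similarly for $\xi^r$. If $\xi$ annihilates $T\Phi_x$, then $\xi^l$ is $\Omega$-orthogonal to $T\Lambda$. This applies to the projections $P$.

Let $V$ be tangent to $\Lambda$. In case (B), the hamiltonian vector field of $c_{b-1}$ is tangent and $\Omega$-orthogonal to $\Lambda$. After subtracting a multiple of it, we may assume that $V$ does not change the phase. By $i$) we can then write
$$V=\xi^l+\eta^r+\zeta^l\,,$$
where $\xi,\eta$ are combinations of eigenprojections and $\pi^\sharp\zeta=0$. The covector $\zeta$ annihilates the vectors (\ref{thimm}). In case (B) it also annihilates $\chi$, because $\langle\zeta,\chi\rangle=\pm dc_{b-1}(\zeta^l)$, and $dc_{b-1}$ vanishes on $V$, $\xi^l$ and $\eta^r$. So $\zeta$ annihilates $T\Phi_x$, and $V$ is $\Omega$-orthogonal to $T\Lambda$. The last statement follows by counting dimensions. $\square$

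\subsection{The Bohr-Sommerfeld leaves}

From now on $\lambda$ is integral.

\begin{prop}\label{prop_bs}
Writing $c=\hbar n$, the Bohr-Sommerfeld leaves form the groupoid
$$\G^{bs}=\{(x,n)\in(X\cap\Delta')\times\Z^{\cP}:\ (x,\hbar n)\in\cL\}\,.$$
The modular function of the $U(N)$-invariant volume form descends to the cocycle $\hbar\sum_\alpha n_\alpha$.
\end{prop}

{\it Proof}. Where $x_\alpha$ is simple and nonzero, $l^*\log|x_\alpha|$ has a complete flow on $\G'$, since its projection to $M$ is complete. The flow is $2\pi$-periodic and preserves $F$ over $M^\circ$, hence everywhere. The same holds for $r^*\log|x_\alpha|$. By $ii$) and the proof of Proposition \ref{prop_pol}, these circles generate $H_1(\Lambda)$, together with the orbit of $c_{b-1}$ in case (B).

Frozen entries give constant loops, so let $\alpha$ be non frozen. The regular part of an open leaf is connected, because its image in $\Delta$ is convex and the fibres are connected. On it, by Stokes' theorem, the holonomy of the circle is a constant times $\exp(\pm2\pi i\log|x_\alpha|/\hbar)$. Let $Z$ tend to a diagonal matrix in the leaf. The circle shrinks to a point, and $x_\alpha$ tends to an eigenvalue $\lambda_j$ of the same sign. So the holonomy is
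$$\exp\big(\pm2\pi i\,\hbar^{-1}\log(x_\alpha/\lambda_j)\big)\,.$$
By integrality this does not depend on the choice of $j$, and by continuity it is valid wherever $x_\alpha$ is simple and nonzero. In the same way the orbit of $c_{b-1}$ has holonomy $\exp(\pm2\pi ic_{b-1}/\hbar)$, since $c_{b-1}$ vanishes at the units given by diagonal matrices, which are fixed points.

A value that occurs in a pattern either occurs in $\lambda$ or is simple in the longest row that contains it. Hence the holonomy of $\Lambda$ is trivial exactly when $x,y\in X$ and $c\in\hbar\Z^{\cP}$.

The torus acting on the regular points has action variables $x_\alpha$ for the Kirillov form and $\log|x_\alpha|$ for $\pi$. So the invariant volume is $\prod|x_\alpha|$ times the Liouville volume of $\pi$, the product running over non frozen positions. With the sign convention of \cite{BCST}, the modular function is therefore $\sum_\alpha c_\alpha$. $\square$

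\medskip
For $\lambda=(1,0)$ this is Sheu's groupoid, as in \cite{BCST}.

In every signature, the orbits of $\G^{bs}$ are the sets of patterns with given signs. Each contains one {\it terminal} pattern, in which every positive $x_{k,i}$ equals $\lambda_i$ and every negative one equals $\lambda_{N-k+i}$. In a non terminal pattern, some single nonzero entry can be divided by $q^2$ without leaving $X$. Indeed, take a $\succ$-maximal positive entry below its bound, or a $\succ$-minimal negative entry above its bound. Finitely many such steps lead to the terminal pattern.

\section{The left Hilbert algebra from polarized sections}

Let $\G^{bs}_\circ$ be the restriction of $\G^{bs}$ to $X^\circ$. It is a discrete equivalence relation, and polarized sections supported on it are functions on $\G^{bs}_\circ$. We regard them as operators on $\ell^2(X^\circ)$, the arrow $(x,n)$ being $|x\rangle\langle q^{2n}x|$, so that convolution is the operator product. Consider on $X^\circ$ the probability measure
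\begin{equation}\label{measure}
m(\mu)={\rm const}\cdot\prod_{\alpha:\ \mu_\alpha\neq0}|\mu_\alpha|\,.
\end{equation}
By Proposition \ref{prop_bs}, the ratio $m(l(\gamma))/m(r(\gamma))$ is the exponential of the modular function. Put $\phi_m(A)=\sum_\mu m(\mu)\langle\mu|A|\mu\rangle$. With the scalar product $\phi_m(f^*f')$, the space $C_c(\G^{bs}_\circ)$ is a left Hilbert algebra. We shall identify its completion with $L^2(M_q)$.

\subsection{The matrix entries}

A {\it chain} from $a$ to $b$, where $1\leq a<b\leq N$, is a set $I=\{(k,i_k):a\leq k<b\}$. Let $y_k=\mu_{k,i_k}$, and let $\mu^I$ be obtained from $\mu$ by multiplying each $y_k$ by $q^2$. We call $I$ {\it admissible} at $\mu\in X^\circ$ if no $y_k$ is zero and $\mu^I\in X^\circ$. Put
\begin{equation}\label{CI}
C_I(\mu)=\epsilon_I\,q^{a-b+1}\prod_{k=a}^{b-1}
\left|\frac{\prod'_j(q^2y_k-\mu_{k+1,j})\ \prod'_j(y_k-\mu_{k-1,j})}{\prod'_j(y_k-\mu_{k,j})(q^2y_k-\mu_{k,j})}\right|^{1/2}.
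\end{equation}
The primed products run over the positions not in $I$, and $\epsilon_I$ is $-1$ to the number of $k$ with $i_{k+1}>i_k$. Let $S_I|\mu\rangle=C_I(\mu)|\mu^I\rangle$ if $I$ is admissible, and $S_I|\mu\rangle=0$ otherwise. We want to show that
\begin{equation}\label{rho}
\sZ_{kk}=\sum_i\mu_{k,i}-q^2\sum_i\mu_{k-1,i}\,,\qquad \sZ_{ab}=\sZ_{ba}^*=\sum_{I\ {\rm from}\ a\ {\rm to}\ b}S_I
\end{equation}
is a representation of $\A_N$ in every signature.

Let $v_k$ be the column $(\sZ_{a,k+1})_{a\leq k}$. For $k<b$, let $v^b_{k,i}$ be the part of the column $(\sZ_{ab})_{a\leq k}$ formed by the chains through $(k,i)$. Let $\cC$ be the open convex cone of positive arrays, with arbitrary top row, such that $\mu_\alpha>q^{-20}\mu_\beta$ for $\alpha\succ\beta$. The exponent only ensures that no inequality becomes tight in the computations below.

We begin with the finite dimensional modules, where (\ref{CI}) is a product of reduced Wigner coefficients (compare \cite{Pa}).

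\begin{lemma}\label{lem_fd}
In $\A_N$ we have, as series in $1/z$,
\begin{equation}\label{schur}
z-\sZ_{k+1,k+1}-v_k^*(z-\sZ_k)^{-1}v_k=\frac{\chi_{k+1}(z)}{q^{2k}\chi_k(q^{-2}z)}\,.
\end{equation}
In the finite dimensional modules, on the patterns in $\cC$ and those obtained from them by moving one chain, formulas {\rm(\ref{rho})} hold, and
\begin{equation}\label{eigen}
\sZ_k\,v^b_{k,i}=\mu_{k,i}\,v^b_{k,i}\,,\qquad f_k=\sum_i\mu_{k,i}^{-1}S_{\{(k,i)\}}\,.
\end{equation}
\end{lemma}

{\it Proof}. Let $W_{k,i}:H_{\nu'}\to\C^k\otimes H_\nu$ be the isometric intertwiner given by $d$), where $\nu_i=q^2\nu'_i$. It is unique up to a phase.

Fix a pattern $\mu$ whose rows $k+1$ and $k$ are $\nu$ and $\eta$. Consider the vectors of $\C^{k+1}\otimes H_\nu$ whose pattern under $U_q(\gl_k)$ is given by the first $k$ rows of $\mu$. They have the orthonormal basis $e_{k+1}\otimes|\mu\rangle$, $W_{k,j}|\mu\rangle$, where $j$ is omitted if $q^2\eta_j=\nu_{j+1}$. By $d$), $\sZ_{k+1}$ preserves their span and has there the simple eigenvalues $\nu_i$, where $\nu_{j+1}$ is omitted for the same $j$. Its compression to the $W_{k,j}|\mu\rangle$ is diagonal, with entries $q^2\eta_j$. Write $v_k|\mu\rangle=\sum_j\beta_jW_{k,j}|\mu\rangle$. Comparing characteristic polynomials, we get on $|\mu\rangle$
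$$z-\sZ_{k+1,k+1}-\sum_j\frac{|\beta_j|^2}{z-q^2\eta_j}=\frac{\prod_i(z-\nu_i)}{\prod_j(z-q^2\eta_j)}\,.$$
This proves (\ref{schur}), by $c$), and the formula for $\sZ_{kk}$. When nothing is omitted, it gives
$$|\beta_j|^2=-\frac{\prod_i(q^2\eta_j-\nu_i)}{\prod_{p\neq j}(q^2\eta_j-q^2\eta_p)}\,,$$
and the unit eigenvector with eigenvalue $\nu_i$ is
\begin{equation}\label{recursion}
\omega_i^{1/2}\Big(e_{k+1}\otimes|\mu\rangle+\sum_j\frac{\beta_j}{\nu_i-q^2\eta_j}W_{k,j}|\mu\rangle\Big)\,,\qquad
\omega_i=\frac{\prod_j(\nu_i-q^2\eta_j)}{\prod_{p\neq i}(\nu_i-\nu_p)}\,.
\end{equation}

Next we fix the phases. The last component of $W_{k+1,i}$ commutes with $U_q(\gl_k)$, so its matrix elements depend only on the rows $k$ and $k+1$. It also commutes with $E_k$ up to a positive factor, because $E_k\C^{k+1}$ has no last component. By the positivity in $c$), these matrix elements have a constant phase, and we normalize them to be positive. Then (\ref{recursion}) is $W_{k+1,i}$ applied to the pattern $\mu$ with $\nu_i$ divided by $q^2$.

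From $\sZ=T^*T$ we see that $f_k$ is the last component of $\sZ_k^{-1}v_k$. This gives the second formula in (\ref{eigen}) and, by positivity of $F_k$, shows that $\beta_j>0$.

Now start from $v_{b-1}|\mu\rangle=\sum_j\beta_jW_{b-1,j}|\mu\rangle$ and iterate (\ref{recursion}) down to row $a$. At each step the denominator $\nu_i-q^2\eta_j$ equals $q^2(y_{k+1}-y_k)$. Its sign contributes to $\epsilon_I$, and its square cancels the factors of $\omega_i|\beta_j|^2$ that involve both $y_k$ and $y_{k+1}$, together with the powers of $q$. The remaining factors give (\ref{CI}). The terms through $(k,i)$ lie in the range of $W_{k,i}$, which gives the first formula in (\ref{eigen}). $\square$

\medskip
On $\cC$ each linear factor of (\ref{CI}) has a constant sign, and we orient it to be positive. With principal square roots, $C_I$ extends holomorphically to the connected open set
$${\cal T}=\bigcup_{0\leq\vartheta\leq\pi/2}e^{i\vartheta}(\cC+i\R^{\cP})\ \supset\ \R^{\cP}+i\,\cC\,.$$
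The operator $S_I^*$ has coefficient $C_I(\mu^{-I})$, where $\mu^{-I}$ is obtained by dividing the $y_k$ by $q^2$. The next lemma shows that the admissibility rule is a boundary value of these functions.

\begin{lemma}\label{lem_limit}
Let $\mu\in X^\circ$ and $\mu_\varepsilon=\mu+i\varepsilon\zeta$, where the relevant linear factors are positive at $\zeta$. As $\varepsilon\downarrow0$, the coefficients $C_I(\mu_\varepsilon)$ and $C_I(\mu_\varepsilon^{-I})$ tend to those of $S_I|\mu\rangle$ and $S_I^*|\mu\rangle$. If some $y_k$ is zero, they are $O(\varepsilon)$. At an admissible move, no factor of {\rm(\ref{CI})} vanishes.
\end{lemma}

{\it Proof}. A linear factor that vanishes at $\mu$ has order exactly $\varepsilon$, so we count vanishing factors in $C_I^2$. Let $\mu'=\mu^{\pm I}$.

First consider the factors with $y_k\neq0$. One of the inequalities (\ref{interlace}) can fail for $\mu'$ only if it compares a moved entry with an unmoved entry of the same sign. If the moved entry is in the shorter row, the failure means that the smaller in modulus of its two values equals the unmoved entry. If it is in the longer row, the same holds for the larger value. These are precisely the factors in the numerator. Conversely, the vanishing of such a factor contradicts (\ref{interlace}) for $\mu$ or for $\mu'$.

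The denominator for row $k$ vanishes only if that row of $\mu'$ has a repeated nonzero entry, and then it vanishes to first order. Such a row interlaces with neither adjacent row. So if $p\geq1$ rows give a pole, at least $p+1$ pairs of adjacent rows give a zero. Hence these factors have positive total order if $\mu'\notin X^\circ$. If $\mu'\in X^\circ$, they are all positive at $\mu$.

Now let $y_k=0$, and let $h=k-s$ be the number of zeros in row $k$. The adjacent rows contain $h+1$ and $h-1$ zeros. The denominator has order $2(h-1)$. The numerator has order $2h$, minus one for each of $y_{k+1},y_{k-1}$ that is also a moved zero. So every maximal run of moved zeros contributes order $2$ to $C_I^2$. $\square$

\begin{prop}\label{prop_rep}
Formulas {\rm(\ref{rho})} define a $*$-representation $\rho$ of $C(M_q)$ on $\ell^2(X^\circ)$, in which $\chi_k(z)=\prod_i(z-\mu_{k,i})$ and $\rho(\D)=C(X)$. On finitely supported vectors, {\rm(\ref{eigen})} and {\rm(\ref{adjoint})} hold, where the terms with $\mu_{k,i}=0$ are dropped from $f_k$.
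\end{prop}

{\it Proof}. Consider an identity in which each term is a product of polynomials in $\mu$ and at most two operators $S_I$, $S_I^*$. Suppose that it holds on the patterns of $\cC$ in all finite dimensional modules. We claim that it holds on $X^\circ$.

For each total shift $n\in\Z^{\cP}$, the identity says that an analytic algebraic function on $\cC$ vanishes on $\cC\cap(q^{2\Z})^{\cP}$. This set is Zariski dense, whereas the zeros of a nonzero analytic algebraic function lie in a proper algebraic subset. So the function vanishes on $\cC$, hence on ${\cal T}$. Evaluate it at $\mu_\varepsilon$, where $\mu$ and $q^{2n}\mu$ lie in $X^\circ$ and $n$ moves no zero. If the intermediate step of a term is not admissible, Lemma \ref{lem_limit} applied at the two endpoints shows that both of its coefficients tend to zero. The other terms converge to the corresponding terms on $X^\circ$. This proves the claim.

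The claim applies to (\ref{RE}) and to the first formula in (\ref{eigen}). The latter gives
$$v_k^*\sZ_k^pv_k=\sum_iv_k^*\,\mu_{k,i}^p\,v^{k+1}_{k,i}\,.$$
In finite dimensional modules the right hand side is a polynomial in $\mu$, by (\ref{schur}). By the claim it is the same polynomial on $X^\circ$. The case $p=0$ shows that the $S_I$ are bounded. All $p$ together, with (\ref{schur}) and induction on $k$, give the formula for $\chi_k$. So $\rho$ has the required central character. The symmetric functions of the rows separate the points of $X$, so $\rho(\D)=C(X)$.

The argument also applies to (\ref{adjoint}) with $A=\sZ_{ab}$. The only change is that a coefficient of $f_k$ that moves a zero is merely bounded, by Lemma \ref{lem_limit}; the coefficient accompanying it still tends to zero. Both sides of (\ref{adjoint}) are $\theta_k$-twisted derivations in $A$, so the identity extends to $\A_N$. $\square$

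\subsection{The Haar state}

\begin{thm}\label{thm_hilbert}
Let $\lambda$ be integral, of any signature. Then $\phi=\phi_m\circ\rho$, and $\rho$ is faithful on $C(M_q)$. The left Hilbert algebra $C_c(\G^{bs}_\circ)$ has completion $L^2(M_q)$ and von Neumann algebra $L^\infty(M_q)$. The modular operator of $\phi$ is the multiplication by $\exp(\hbar\sum_\alpha n_\alpha)$.
\end{thm}

{\it Proof}. We omit $\rho$ from the notation. The state $\phi_m$ vanishes on elements of nonzero weight. We show that $\phi_m(A\triangleleft f_k)=0$. We may assume that $Af_k$ has weight zero, so that $\theta_k(A)=q^{-2}A$.

Write $\mu^{\pm i}$ for $\mu^{\pm\{(k,i)\}}$, and set
$$\psi_i(\mu)=m(\mu)\,\langle\mu|A|\mu^i\rangle\langle\mu^i|f_k|\mu\rangle\,,$$
with $\psi_i=0$ when the move is not admissible. Since $m(\mu^i)=q^2m(\mu)$, formula (\ref{adjoint}) gives
$$m(\mu)\,\langle\mu|A\triangleleft f_k|\mu\rangle=\sum_i\big(\psi_i(\mu)-\psi_i(\mu^{-i})\big)\,.$$
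Sum over the patterns whose nonzero entries in row $k$ exceed $\delta$ in modulus. The sums converge absolutely and telescope. What remains is the sum of the $\psi_i(\mu)$ with $\delta<|\mu_{k,i}|\leq q^{-2}\delta$.

By (\ref{eigen}),
$$\psi_i(\mu)=q^{-2}\,{\rm sgn}(\mu_{k,i})\,\frac{m(\mu)}{|\mu_{k,i}|}\,C_{\{(k,i)\}}(\mu)\,\langle\mu|A|\mu^i\rangle\,.$$
The last two factors are bounded. The quotient $m(\mu)/|\mu_{k,i}|$ is summable over the entries other than $\mu_{k,i}$, and for given values of those entries there are at most two terms. By dominated convergence, we may fix the other entries and let $\delta\to0$. There are three cases.

\begin{itemize}
\item If $k>s$, the rows $k-1$ and $k$ have equally many entries of each nonzero sign. A neighbour in row $k-1$ keeps $\mu_{k,i}$ away from zero, so there are no terms for small $\delta$.

\item If $k=s$, row $k+1$ contains a zero, and $C_{\{(k,i)\}}\to0$.

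\item If $k<s$, the rows $k-1,k,k+1$ have no zeros. For small $\delta$ there are either no terms or two terms, with opposite signs of $\mu_{k,i}$. Admissibility of a bounded number of moves does not depend on the small value $\mu_{k,i}$. Moreover, each linear factor of (\ref{CI}) that contains $\mu_{k,i}$ has a nonzero limit. So $C_{\{(k,i)\}}(\mu)\langle\mu|A|\mu^i\rangle$ has the same limit from both sides, and the two terms cancel in the limit.
\end{itemize}

Thus $\phi_m$ has weight zero and is annihilated by every $f_k$. Since $\A_N$ is a sum of finite dimensional modules, $\phi_m$ is invariant, and so $\phi_m\circ\rho=\phi$. As $\phi$ is faithful, so is $\rho$.

The algebra $\rho(\D)$ contains the projections $|\mu\rangle\langle\mu|$, $\mu\in X^\circ$. Admissible moves of a single entry have nonzero coefficients, and they join each pattern to the terminal pattern of its orbit. Hence $\rho(C(M_q))$ contains $C_c(\G^{bs}_\circ)$. The operators (\ref{rho}) preserve the orbits, so both algebras have weak closure $\bigoplus B(\ell^2({\rm orbit}))$. On this closure $\phi_m$ is a faithful normal state with density $m$, and the remaining statements follow. $\square$

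\section{The convolution $C^*$-algebra}

Following \cite{BCST,BCQT}, we use the untwisted convolution algebra. The next lemma shows that no continuous prequantization cocycle could change it. The last step of its proof is the familiar one for graph groupoids \cite{DKM}.

We write $1_I$ for the indicator function of $I\subset\cP$. An arrow $(x,\pm1_I)\in\G^{bs}$ is {\it elementary} if $I$ is a single position with nonzero entry or, in the lorentzian case, $I=O(x)$.

\begin{lemma}\label{lem_etale}
If $\lambda$ is tame, $\G^{bs}$ is an amenable Hausdorff \'etale groupoid, generated by the elementary arrows. Every continuous twist over it is trivial.
\end{lemma}

{\it Proof}. Let $n$ vanish on row $N$ and be constant on $O(x)$. For $x'$ near $x$, multiplication by $q^{2n}$ preserves the inequalities inside $O(x)$ and those between $O(x)$ and its complement. So $(x',n)\in\G^{bs}$ if and only if $(x,n)\in\G^{bs}$. In particular $\G^{bs}$ is open in $X\times\Z^{\cP}$. It is thus the groupoid of a partial action of an abelian group, hence \'etale and amenable.

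The isotropy at $x$ is $\Z1_{O(x)}$ in the lorentzian case and is trivial otherwise. Single moves lead to the terminal patterns, so the elementary arrows generate.

Let $Y$ be $X$ without the finitely many terminal patterns of trivial isotropy. We define a continuous section $\tau:Y\to\G^{bs}$ of $l$. Around the terminal patterns $x\in Y$, choose small disjoint compact open sets, and put $\tau(x')=(x',-1_{O(x)})$ on them. Partition the rest of $Y$ into open sets on each of which a fixed nonzero entry can be divided by $q^2$, and let $\tau$ be that move.

At a non terminal pattern, $\tau$ increases the modulus of some nonzero entry and decreases none. So in each orbit the arrows of $\tau(Y)$ form a tree rooted at the terminal pattern, together with a loop generating the isotropy when this is non trivial. Therefore $\G^{bs}$ is the free groupoid on the open set $\tau(Y)$.

A twist has a continuous section over $\tau(Y)$, which is totally disconnected. This section extends uniquely to a multiplicative one. The extension is continuous, because every arrow has a neighbourhood that is a product of open bisections contained in $\tau(Y)$ and of their inverses. $\square$

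\begin{thm}\label{thm_main}
Let $\lambda$ be integral.
\begin{itemize}
\item[$i$)] If $\lambda$ is semidefinite or lorentzian, then $\rho$ is an isomorphism
$$C(M_q)\simeq C^*(\G^{bs})\,.$$
It maps $\D$ onto $C(X)$ and takes the Haar state to $\phi_m$.
\item[$ii$)] In every other signature there is no conditional expectation of $C(M_q)$ onto $\D\simeq C(X)$. Consequently there is no Hausdorff \'etale groupoid with unit space $X$ whose full or reduced $C^*$-algebra, twisted or not, is isomorphic to $C(M_q)$ with $\D$ corresponding to $C(X)$.
\end{itemize}
\end{thm}

{\it Proof}. $i$) The groupoid $\G^{bs}$ is amenable, and $X^\circ$ is a dense invariant set with trivial isotropy. So $C^*(\G^{bs})$ acts faithfully on $\ell^2(X^\circ)$. By Theorem \ref{thm_hilbert} it suffices to show that its image is $\rho(C(M_q))$.

Put $C_I=0$ where $I$ is not admissible, and let $V_I=\{x\in X:(x,1_I)\in\G^{bs}\}$. We claim that $C_I$ extends continuously to $X$, and that it is nonzero exactly on $V_I$. Fix $x\in X$.

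Suppose first that $I\cap O(x)=\emptyset$, or that $\lambda$ is lorentzian and $I\supset O(x)$. By the proof of Lemma \ref{lem_etale}, admissibility is constant near $x$. Each factor of (\ref{CI}) compares a moved entry with an unmoved one, and at most one of the two belongs to $O(x)$. If neither does, the factor is constant near $x$, and it is nonzero in the admissible case by Lemma \ref{lem_limit}. If one does, the factor has a nonzero limit. The claim holds at such points.

In the remaining cases $x\notin V_I$, and we must show that $C_I\to0$ at $x$.

Let $\lambda$ be lorentzian. Then $I$ contains some but not all of the positions $(k,k)$ in $O(x)$. Two of them are adjacent, with exactly one in $I$, and the corresponding factor in the numerator tends to zero. Each row has at most one position in $O(x)$, so at admissible moves the denominator stays away from zero.

Let $\lambda$ be semidefinite, and let $(k,i)\in I\cap O(x)$. From $\chi_N(\sZ)=0$ we get $0\leq\sZ\leq\lambda_1$. The vector $\xi=v^b_{k,i}|\mu\rangle$ is an orthogonal component of $\sZ(e_b\otimes|\mu\rangle)$, and $\langle\xi,\sZ\xi\rangle=q^2\mu_{k,i}\|\xi\|^2$ by (\ref{eigen}). The Cauchy-Schwarz inequality for the form defined by $\sZ$ gives
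$$|C_I(\mu)|^2\leq\|\xi\|^2\leq q^2\lambda_1\,\mu_{k,i}\longrightarrow0\,.$$

This proves the claim. Thus $S_I^*$ is a $C_0$ function on the open bisection $V_I\times\{1_I\}$, and $\rho(C(M_q))\subset C^*(\G^{bs})$.

Conversely, let $(x,1_I)$ be elementary, so that $I$ is a chain from some $a$ to some $b$. Let $V\subset V_I$ be a small compact open neighbourhood of $x$, and let $V'$ be its translate by $1_I$. Any other chain from $a$ to $b$ differs from $I$ at a position where $x$ is nonzero. Hence
$$1_{V'}\,\sZ_{ab}\,1_V=S_I\,1_V\,.$$
The function $C_I$ is invertible on $V$, and $C(X)=\rho(\D)$. So $\rho(C(M_q))$ contains the indicator function of the bisection $V\times\{1_I\}$. Taking products and adjoints, it contains the indicator function of a compact open bisection around every arrow. Together with $C(X)$, these generate $C_c(\G^{bs})$.

\smallskip
$ii$) Suppose that ${\cal E}$ is a conditional expectation onto $\D$. For $\mu\in X^\circ$, the projection $p=|\mu\rangle\langle\mu|$ lies in $\D$, and
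$$p\,{\cal E}(A)\,p={\cal E}(pAp)=\langle\mu|A|\mu\rangle\,p\,.$$
So every function $\mu\mapsto\langle\mu|A|\mu\rangle$ extends continuously to $X$. We show that this fails for $A=\sZ_{k,k+1}^*\sZ_{k,k+1}$ with a suitable $k$.

We have $N_+,N_-\geq1$. If $N_0\geq1$, take $k=s$ and $i=N_+$. Otherwise $N_+,N_-\geq2$, and we take $k=N-2$ and $i=N_+-1$. There is a pattern $x\in X$ that vanishes at the four positions
$$(k+1,i+1)\,,\qquad(k,i)\,,\qquad(k,i+1)\,,\qquad(k-1,i)\,,$$
and has no other zero in these three rows and no other non frozen zero. To build it, give the remaining entries of these rows their terminal values, positive to the left of the zeros and negative to the right. Then complete the other rows with terminal values.

Approach $x$ from $X^\circ$, and call $\zeta,u,w,t$ the values of $\mu$ at the four positions. Choose $u>0>w$ and $0<t\leq u$, with $u$, $w/u$ and $\zeta/w$ tending to zero; here $\zeta=0$ if its position is frozen. We have
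$$\langle\mu|A|\mu\rangle=\sum_jC_{\{(k,j)\}}(\mu)^2\,.$$
The terms with $j\neq i,i+1$ are continuous at $x$, by the argument in $i$) for $I\cap O(x)=\emptyset$. By (\ref{CI}), up to factors tending to a constant $\kappa>0$, the other two terms are
$$\frac{(q^2u-\zeta)(u-t)}{(u-w)(q^2u-w)}\,,\qquad\frac{(\zeta-q^2w)(t-w)}{(u-w)(u-q^2w)}\,.$$
The second tends to zero. The first tends to $1$ if $t/u\to0$, and is zero if $t=u$. So $\langle\mu|A|\mu\rangle$ has no limit at $x$, a contradiction.

For a twisted Hausdorff \'etale groupoid, restriction to the units is a conditional expectation. This gives the last statement. $\square$

\medskip
For $N=2$ every $\lambda$ is tame, so the theorem covers all Podle\'s spheres.

Now take $\lambda=(t,\ldots,t,t-1)$ with $0<t<1$. Then $Z=t-P$ with $P$ a rank one projection. By (\ref{poisson}), $\pi$ is the standard structure on $\C P^{N-1}$ plus a multiple of the Fubini-Study one, so we obtain the non standard structures of \cite{BCQT}. The non frozen entries are the $x_k=x_{k,k}$ with $k<N$, and they fill the simplex $t\geq x_1\geq\ldots\geq x_{N-1}\geq t-1$. The groupoid $\G^{bs}$ is the subgroupoid of the restricted action groupoid defined by
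$$x_k=x_{k+1}=0\ \Longrightarrow\ n_k=n_{k+1}\,,$$
which is the Bohr-Sommerfeld groupoid of \cite{BCQT}.

The non standard quantum projective space \cite{DN,Sh} is the $C^*$-subalgebra of $C(U_q(N))$ generated by the $\xi_i^*\xi_j$, where $\xi_j=\sqrt t\,U_{1j}+\sqrt{1-t}\,U_{Nj}$.

\begin{cor}\label{cor_proj}
For every $N\geq2$ and $0<t<1$, the $C^*$-algebra of the non standard quantum projective space is isomorphic to $C^*(\G^{bs})$.
\end{cor}

{\it Proof}. The pattern $x_1=\ldots=x_{N-1}=0$ is an orbit with isotropy $\Z$. By Theorem \ref{thm_main} it gives a circle of characters $\sZ\mapsto J$ of $C(M_q)$. From (\ref{rho}) we read $J_{11}=0$, $J_{kk}=t$ for $1<k<N$, and $J_{NN}=2t-1$.

Only the chain $\{(k,k):k<N\}$ survives at this pattern. So the only nonzero entry above the diagonal is $J_{1N}$, and the product (\ref{CI}) telescopes to $|J_{1N}|^2=t(1-t)$. Choose the character with $J_{1N}<0$. Then
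$$(t-U^*JU)_{ij}=\xi_i^*\xi_j\,,$$
so $\sZ\mapsto U^*JU$ maps $C(M_q)$ onto the algebra of the quantum projective space. This map is equivariant, so it pulls the Haar state of $U_q(N)$ back to $\phi$. Since $\phi$ is faithful, the map is injective. $\square$

\section{Conclusions}

\noindent{\bf Measure and topology}. The open symplectic leaves determine the von Neumann algebra in every signature, and (\ref{rho}) exhibits $C(M_q)$ inside it. The topology depends on the way in which the Gelfand-Tsetlin tori degenerate. The obstruction in Theorem \ref{thm_main} appears when two eigenvalues of one corner reach zero from opposite sides. Its smallest instances are the flag manifold with $\lambda=(1,0,-1)$ and the non standard Grassmannian with $\lambda=(1,1,-1,-1)$.

\smallskip
\noindent{\bf Other polarizations}. The negative part of Theorem \ref{thm_main} concerns groupoids whose units are the Bohr-Sommerfeld fibres of the Gelfand-Tsetlin map. We have not decided whether a different polarization, or a larger compactification of $X^\circ$, can give $C(M_q)$ in the signatures that are not tame.

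\end{document}
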